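\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath, amsthm}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Scal}{\mathrm{Scal}}
\DeclareMathOperator{\artanh}{artanh}

\title[A thin shell maximizes eigenvalues]{A shell maximizes all Laplace eigenvalues exactly when it is thin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A flat shell in $\R^n$ with radii $R_1>R_2>0$ maximizes every Dirichlet eigenvalue among hypersurfaces of revolution in $\R^{n+1}$ with the same boundary radii if and only if $R_2/R_1 \ge \sqrt{(n-2)/(n-1)}$.
The case $n=2$ is a theorem of Ariturk.
For all radii, we find the sharp upper bound for each eigenvalue of each angular momentum, and we determine which eigenvalues the shell maximizes locally.
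A ball of dimension three or more maximizes only finitely many eigenvalues.
The proofs are based on a comparison of Pr\"ufer angles.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n \ge 2$ and radii $R_1>R_2 \ge 0$.
Throughout, $\Sigma$ is a hypersurface of revolution in $\R^{n+1}$ which is compact, connected, smoothly immersed, and bounded by two spheres of radii $R_1$ and $R_2$.
When $R_2=0$, this means that there is a single boundary sphere.
We write
\[
	0<\lambda_1(\Sigma)<\lambda_2(\Sigma) \le \lambda_3(\Sigma) \le \ldots
\]
for the Dirichlet spectrum of its Laplacian.
The flat example is the shell, or ball,
\[
	A=\big\{ z \in \R^n : R_2 \le |z| \le R_1 \big\}.
\]
We say that $A$ \emph{maximizes} $\lambda_j$ if $\lambda_j(\Sigma) \le \lambda_j(A)$ for every $\Sigma$.
By a \emph{graph} we mean a hypersurface
\[
	\Gamma_\zeta=\big\{ (z,\zeta(|z|)) : z \in A \big\}, \qquad \zeta \in C_c^\infty(R_2,R_1).
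\]
Graphs are embedded and have exactly the same boundary as $A$.

\begin{Theorem}
\label{threshold}
Let $R_2>0$.
If
\begin{equation}
\label{thin}
	\frac{R_2}{R_1} \ge \sqrt{\frac{n-2}{n-1}}
\end{equation}
then $\lambda_j(\Sigma)<\lambda_j(A)$ for every $j$ and every $\Sigma$ not isometric to $A$.
If \eqref{thin} fails, then the indices $j$ for which some graph satisfies $\lambda_j(\Gamma_\zeta)>\lambda_j(A)$ form a set of positive lower density.
\end{Theorem}

For $n=2$, condition \eqref{thin} always holds, and this is the main theorem of Ariturk \cite{A1}, who had earlier treated the disc \cite{A2}.
A remark after Lemma 2.3 in the arXiv version of \cite{A1} mentions an analogue in higher dimensions, without stating it.
Theorem \ref{threshold} shows that the literal analogue is false and gives the exact range in which it is true.
The proof also applies in hyperbolic space, with the same constant.

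The next three theorems describe what happens for arbitrary radii.
Let $\lambda_{k,m}(\Sigma)$ be the $m$-th eigenvalue whose eigenfunctions have angular part a spherical harmonic of degree $k$.
For $n \ge 3$ and $k \ge 1$, set
\[
	\mu_k=k(k+n-2), \qquad x_k=\sqrt{\frac{n-2}{n-1}\,\mu_k}.
\]
Let $U_k$ be the solution on $(0,\infty)$ of the Bessel-type equation
\begin{equation}
\label{bessel}
	U''+\frac{n-1}{x}U'+\Big(1-\frac{\mu_k}{x^2}\Big)U=0
\end{equation}
with $U_k(x_k)=1$ and $U_k'(x_k)=1/\sqrt{n-2}$.
Denote its zeros by $\xi_{k,0}<\xi_{k,1}<\ldots$.
Call the pair $(k,m)$ \emph{unstable} if $k \ge 1$ and
\[
	\frac{R_2}{R_1}<\frac{\xi_{k,0}}{\xi_{k,m}}.
\]
All other pairs, including those with $k=0$, are \emph{stable}.

\begin{Theorem}
\label{sharp}
Let $n \ge 3$.
For all $k \ge 0$ and $m \ge 1$,
\[
	\sup_\Sigma \lambda_{k,m}(\Sigma)=
	\begin{cases}
		\lambda_{k,m}(A) & \text{if $(k,m)$ is stable,} \\
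		\xi_{k,m}^2/R_1^2 & \text{if $(k,m)$ is unstable.}
	\end{cases}
\]
In the second case the supremum is larger than $\lambda_{k,m}(A)$.
The supremum is unchanged if it is taken only over graphs.
\end{Theorem}

In the unstable case the supremum is approached by inserting a long cylinder into $A$ at the radius $R_1x_k/\xi_{k,m}$.

Now list the numbers $\lambda_{k,m}(A)$ in increasing order with multiplicity, putting stable pairs first in case of a tie.
Call the index $j$ stable if the $j$-th entry belongs to a stable pair.
We say that $A$ maximizes $\lambda_j$ \emph{locally} if $\lambda_j(\Gamma_\zeta) \le \lambda_j(A)$ whenever $\max|\zeta'|$ is small enough.

\begin{Theorem}
\label{each}
Let $n \ge 3$ and $j \ge 1$.
\begin{enumerate}
\item[(a)] $A$ maximizes $\lambda_j$ locally if and only if $j$ is stable.
\item[(b)] Every $\Sigma$ satisfies
\[
	\lambda_j(\Sigma) \le \lambda_j(A)\Big(1+\tfrac{1}{20}\,e^{-c_nR_2\sqrt{\lambda_j(A)}}\Big)
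\]
where
\[
	c_n=2\sqrt{\frac{n-1}{n-2}}\,\Big(\artanh\frac{1}{\sqrt{n-1}}-\frac{1}{\sqrt{n-1}}\Big)>0.
\]
\end{enumerate}
\end{Theorem}

So $A$ is never beaten by more than five percent, and for $R_2>0$ the excess is exponentially small in $j^{1/n}$.
We do not claim that the constants in (b) are optimal, and we do not determine $\sup_\Sigma\lambda_j(\Sigma)$ exactly when $A$ fails to maximize $\lambda_j$.
The difficulty is that the cylinder which raises one eigenvalue $\lambda_{k,m}$ lowers others.

\begin{Theorem}
\label{ball}
Let $n \ge 3$.
\begin{enumerate}
\item[(a)] For $2 \le j \le n+1$, $A$ maximizes $\lambda_j$ if and only if $R_2/R_1 \ge \xi_{1,0}/\xi_{1,1}$.
\item[(b)] If $A$ is a ball, then it maximizes $\lambda_j$ for only finitely many $j$.
\end{enumerate}
\end{Theorem}

In particular, the ball does not maximize $\lambda_2$, whereas the disc maximizes every eigenvalue \cite{A2}.
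For $n=3$, the function $x^2U_1$ is a multiple of $\sin(x-\delta)-x\cos(x-\delta)$ with $\delta=1-\arctan\frac32$.
Hence $\xi_{1,m}-\arctan\xi_{1,m}=m\pi+\delta$, and the threshold in (a) is approximately $0.085$.

There is an analogue of the two-dimensional theorem which holds for all shells.
Let $\lambda_j^c(\Sigma)$ be the Dirichlet eigenvalues of the conformal Laplacian $-\Delta+\frac{n-2}{4(n-1)}\Scal$.

\begin{Theorem}
\label{conformal}
If $R_2>0$ and $\Sigma$ is not isometric to $A$, then $\lambda_j^c(\Sigma)<\lambda_j(A)$ for every $j$.
If moreover $\Scal \ge 0$ on $\Sigma$, then $\lambda_j(\Sigma)<\lambda_j(A)$ for every $j$.
\end{Theorem}

After a change of variables, this last theorem is a consequence of \cite[Lemma 2.3]{A1}, and it may be what the remark in \cite{A1} intends.

Our method is to compare the Pr\"ufer angle along a meridian of $\Sigma$ with the angle on $A$ at the same distance from the axis.
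The difference is a weighted integral of an energy $E$ of the flat eigenfunction.
For $n=2$, this energy and its positivity appear in the proof of \cite[Lemma 4.1]{A1}, where they control an iterated flattening procedure.
The comparison of angles replaces that procedure.
For $n \ge 3$ the energy can be negative, and bending $A$ where this happens raises the eigenvalue.

Section 2 reduces Theorems \ref{threshold} and \ref{conformal} to a general statement about functions of one variable, and Section 3 proves that statement.
Section 4 proves Theorem \ref{sharp}, and Section 5 proves Theorems \ref{each} and \ref{ball}.

Earlier upper bounds in higher dimensions concern rotation-invariant eigenfunctions, which is the case $k=0$.
Abreu and Freitas \cite{AF} bounded the invariant eigenvalues of closed surfaces of revolution, and Colbois, Dryden, and El Soufi \cite{CDE} did so in every dimension.
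These results imply that the ball maximizes $\lambda_1$, a fact which Ariturk extended to the Pucci operator \cite{A5}.
For $n=2$, Ariturk also studied maximizers when the distance between the boundary circles is prescribed \cite{A3,A4}.
For the Steklov problem, hypersurfaces of revolution with prescribed boundary were studied by Colbois, Girouard, and Gittins \cite{CGG}, by Tschanz \cite{T}, and by Selutckii \cite{S}.
Sharp Steklov bounds on warped products, which also depend strongly on the dimension of the fibre, were obtained in \cite{BCGGL}.

\section{Reformulation}

From now on we write $d=n-1$, $a=R_2$, and $b=R_1$.

\subsection{Separation of Variables}

Parametrize a meridian of $\Sigma$ by arc length $t \in [0,L]$, and let $F(t)$ be the distance to the axis.
Then $|F'| \le 1$, we may assume $F(0)=a$ and $F(L)=b$, and the metric is $dt^2+F^2g_{\S^d}$.
The shell $A$ corresponds to
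\[
	\omega_a(t)=a+t, \qquad 0 \le t \le b-a.
\]
The spectrum of $\Sigma$ consists of the numbers $\lambda_{k,m}(\Sigma)$, each repeated according to the dimension of the space of spherical harmonics of degree $k$.
This dimension is $1$ for $k=0$, is $n$ for $k=1$, and is at least a constant times $k^{d-1}$ in general.

\subsection{General Statement}

Let $V$ be a smooth function on $(0,\infty)$ with $V>0$ and $V'>0$.
A \emph{profile} is a Lipschitz function $F:[0,L] \to (0,\infty)$ with $|F'| \le 1$ almost everywhere.
Write $V_F=V \circ F$.
For real $k \ge 0$, let $\mu_k=k(k+d-1)$ and
\begin{equation}
\label{minmax}
	\lambda_{k,m}(F)=\min_{\mathcal W}\max_{w \in \mathcal W \setminus \{0\}}
	\frac{\int_0^L \big(|w'|^2+\mu_kV_F^{-2}w^2\big)V_F^d\,dt}{\int_0^L w^2V_F^d\,dt}
\end{equation}
where $\mathcal W$ ranges over $m$-dimensional subspaces of $H^1_0(0,L)$.
For $V(r)=r$ and $a>0$, these are the numbers $\lambda_{k,m}(\Sigma)$.
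In the Euclidean case we also allow $F(0)=0$ and $F'(0)=1$.
Then \eqref{minmax} holds as an infimum over functions vanishing near $t=0$, because a point has zero capacity.

We record some standard consequences of \eqref{minmax}.
Restricting a profile to a proper subinterval strictly increases each $\lambda_{k,m}$.
In particular $\lambda_{k,m}(\omega_a)$ is strictly increasing in $a$, and in the Euclidean case it is continuous at $a=0$.
For a graph with $|\zeta'| \le \epsilon$, using the radius as a coordinate gives
\begin{equation}
\label{close}
	(1+\epsilon^2)^{-1}\lambda_{k,m}(A) \le \lambda_{k,m}(\Gamma_\zeta) \le (1+\epsilon^2)\lambda_{k,m}(A).
\end{equation}
Finally, for $a<r<b$, there is a constant $C_r$, independent of $k$ and $m$, such that
\begin{equation}
\label{bounds}
	\frac{\mu_k}{V(b)^2}<\lambda_{k,m}(\omega_a) \le \frac{\mu_k}{V(r)^2}+C_rm^2.
\end{equation}
The upper bound comes from test functions supported where $\omega_a \ge r$.

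Let $I$ be an interval with closure in $(a,b)$.
A profile $F \neq \omega_a$ from $a$ to $b$ is \emph{bent in $I$} if it is non-decreasing and $F'(t)=1$ for almost every $t$ with $F(t) \notin I$.
The profile of $\Gamma_\zeta$ is bent in $I$ when $\zeta$ is non-zero and supported in $I$.

\begin{Lemma}
\label{general}
Let $0<a<b$.
\begin{enumerate}
\item[(i)] If $dV(a)^2 \ge (d-1)V(b)^2$, then $\lambda_{k,m}(F)<\lambda_{k,m}(\omega_a)$ for all $k$ and $m$ and every profile $F \neq \omega_a$ from $a$ to $b$.
\item[(ii)] Otherwise, there are an open interval $I$ and constants $c,k_0>0$ such that $\lambda_{k,m}(F)>\lambda_{k,m}(\omega_a)$ whenever $k \ge k_0$, $m \le ck$, and $F$ is bent in $I$.
\end{enumerate}
\end{Lemma}

For $d=1$, part (i) is \cite[Lemma 2.3]{A1} with positive inner radius, which also covers helicoidal strips.

\subsection{Deduction of Theorems \ref{threshold} and \ref{conformal}}

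Eigenvalues with different values of $k$ may coincide, and the following lemma deals with this.
Let $N(\lambda)$ be the number of eigenvalues of $A$ which are at most $\lambda$.

\begin{Lemma}
\label{cluster}
Fix $\zeta$ and an eigenvalue $\lambda$ of $A$.
Suppose that $s$ of the eigenvalues $\lambda_{k,m}(A)$ equal to $\lambda$, counted with multiplicity, satisfy $\lambda_{k,m}(\Gamma_{\epsilon\zeta})>\lambda$ for all $\epsilon>0$.
Then for small $\epsilon>0$,
\[
	\lambda_j(\Gamma_{\epsilon\zeta})>\lambda_j(A) \qquad \text{for } N(\lambda)-s<j \le N(\lambda).
\]
\end{Lemma}

\begin{proof}
By \eqref{close}, all eigenvalues larger than $\lambda$ remain so when $\epsilon$ is small.
Hence at most $N(\lambda)-s$ eigenvalues of $\Gamma_{\epsilon\zeta}$ are less than or equal to $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}, assuming Lemma \ref{general}]
Take $V(r)=r$.
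Condition \eqref{thin} is the hypothesis of part (i), which gives the first assertion.
If \eqref{thin} fails, fix a non-zero $\zeta$ supported in the interval $I$ of part (ii).
For large $T$, the pairs with $k_0 \le k \le T$ and $m \le ck$ account for at least $c_1T^n$ eigenvalues of $A$, with $c_1>0$.
By \eqref{bounds}, these eigenvalues are at most $C_1T^2$.
By Weyl's law, $N(C_1T^2) \le C_2T^n$.
Lemma \ref{cluster} now shows that $A$ is beaten by a graph for at least $c_1T^n$ indices $j \le C_2T^n$.
\end{proof}

The same proof works for hypersurfaces of revolution in an ambient metric $dx^2+g_{yy}(x)\,dy^2+V(x)^2g_{\S^d}$, with $V(a)/V(b)$ in place of $R_2/R_1$.
Hyperbolic space is the case $V=\sinh$ and $g_{yy}=\cosh^2$.

\begin{proof}[Proof of Theorem \ref{conformal}, assuming Lemma \ref{general}]
Let $\kappa=(d-1)/2$, so that $\mu_k+\kappa^2=(k+\kappa)^2$.
The potential of the conformal Laplacian is
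\[
	Q=\frac{d-1}{4d}\,\Scal=\kappa^2\,\frac{1-|F'|^2}{F^2}-\kappa\,\frac{F''}{F}.
\]
Substitute $w=F^{-\kappa}v$.
Then $w^2F^d=v^2F$, and an integration by parts gives
\[
	\int_0^L\Big(|w'|^2+\frac{\mu_kw^2}{F^2}+Qw^2\Big)F^d\,dt=\int_0^L\Big(|v'|^2+\frac{(k+\kappa)^2v^2}{F^2}\Big)F\,dt.
\]
So the conformal eigenvalues of degree $k$ are given by \eqref{minmax} with $V(r)=r$, with $d$ replaced by $1$, and with $k$ replaced by $k+\kappa$.
The hypothesis of Lemma \ref{general}(i) always holds for $d=1$.
Since $Q=0$ on $A$, this proves the first assertion.
If $Q \ge 0$, then $\lambda_j(\Sigma) \le \lambda_j^c(\Sigma)$, which proves the second.
\end{proof}

\section{Reduction to a Sign Condition}

In this section we show that the comparison of eigenvalues is decided by the sign of one function, and we deduce Lemma \ref{general}.
Fix $k$ and $\lambda$.
The eigenvalue equation on a profile $F$ is
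\begin{equation}
\label{ode}
	(V_F^du')'+(\lambda V_F^d-\mu_kV_F^{d-2})u=0.
\end{equation}
For a non-zero solution, write $u=\rho\sin\theta$ and $V_F^du'=\rho\cos\theta$ with $\rho>0$.
The Pr\"ufer angle $\theta$ satisfies $\theta'=f(F,\theta)$, where
\[
	f(r,\theta)=V(r)^{-d}\cos^2\theta+\big(\lambda V(r)^d-\mu_kV(r)^{d-2}\big)\sin^2\theta.
\]
It crosses multiples of $\pi$ only in the upward direction.
If $\theta(0)=0$, then by Sturm's oscillation theorem \cite[Chapter 4]{Z},
\begin{equation}
\label{sturm}
	\lambda-\lambda_{k,m}(F) \quad \text{and} \quad \theta(L)-m\pi \quad \text{have the same sign,}
\end{equation}
and one vanishes exactly when the other does.
This also holds when $F(0)=0$ and $\Sigma$ is flat near the axis.
In that case $u$ is the solution which is regular at the axis, and $\theta(t) \in (0,\pi)$ for small $t>0$.

By a \emph{flat solution} we mean a non-zero solution $W(r)$ of \eqref{ode} for $F(r)=r$.
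Its \emph{energy} is
\[
	E=V^{2d}|W'|^2+(\lambda V^{2d}-\mu_kV^{2d-2})W^2.
\]
If $\rho$ and $\Theta$ are the Pr\"ufer amplitude and angle of $W$, then
\begin{equation}
\label{Etheta}
	E(r)=V(r)^d\rho(r)^2f(r,\Theta(r)).
\end{equation}
Differentiating $E$ and using the equation gives
\begin{equation}
\label{Eprime}
	E'=2V^{2d-3}V'\big(d\lambda V^2-(d-1)\mu_k\big)W^2.
\end{equation}

\begin{Lemma}
\label{identity}
Let $F$ be a profile, and let $W$ be a flat solution with angle $\Theta$ and energy $E$.
Let $\theta$ solve $\theta'=f(F,\theta)$ with $\theta(0)=\Theta(F(0))$.
Then there is a positive continuous function $K$ such that
\[
	\theta(L)-\Theta(F(L))=\int_0^LK(t)\,E(F(t))\,\big(1-F'(t)\big)\,dt.
\]
\end{Lemma}

\begin{proof}
The function $\psi=\Theta \circ F$ is Lipschitz, and $\psi'=f(F,\psi)F'$ almost everywhere.
Since $f$ is Lipschitz in the angle, $f(F,\theta)-f(F,\psi)=h\,(\theta-\psi)$ for a bounded measurable function $h$.
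Therefore
\[
	(\theta-\psi)'=h\,(\theta-\psi)+f(F,\psi)(1-F').
\]
Since $\theta(0)=\psi(0)$, it follows that
\[
	\theta(L)-\psi(L)=\int_0^L\exp\Big(\int_t^Lh\Big)f(F,\psi)(1-F')\,dt.
\]
Now apply \eqref{Etheta}.
\end{proof}

\begin{Lemma}
\label{sign}
Let $\lambda=\lambda_{k,m}(\omega_a)$, and let $E$ be the energy of the corresponding eigenfunction, regarded as a function of $r \in [a,b]$.
\begin{enumerate}
\item[(i)] Suppose $a>0$ and $E \ge 0$ on $[a,b]$.
Then $\lambda_{k,m}(F) \le \lambda$ for every profile with $F(0) \le a$ and $F(L)=b$.
If $E>0$ on $[a,b]$, then equality holds only for $F=\omega_a$.
\item[(ii)] If $E<0$ on $I$ and $F$ is bent in $I$, then $\lambda_{k,m}(F)>\lambda$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The angle of the eigenfunction satisfies $\Theta(b)=m\pi$.
For (i), let $t_1$ be the first time at which $F=b$, and let $t_0$ be the last time before $t_1$ at which $F=a$.
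Restricting to $[t_0,t_1]$ increases $\lambda_{k,m}$, strictly if this subinterval is proper.
So we may assume that $F(0)=a$ and that $F$ takes values in $[a,b]$.
Since $1-F' \ge 0$, Lemma \ref{identity} gives $\theta(L) \ge m\pi$.
If $E>0$, the inequality is strict unless $F'=1$ almost everywhere.
Now (i) follows from \eqref{sturm}.

For (ii), Lemma \ref{identity} gives $\theta(L)<m\pi$, and we use \eqref{sturm} again.
If $a=0$, we apply Lemma \ref{identity} starting from a small positive radius, below which $F$ agrees with $\omega_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{general}]
Let $W$ be the eigenfunction for $\lambda=\lambda_{k,m}(\omega_a)$, normalized by $V(a)^dW'(a)=1$.
Then $E(a)=1$.
Under the hypothesis of (i), the lower bound in \eqref{bounds} shows that on $[a,b]$,
\[
	d\lambda V^2 \ge d\mu_k\,\frac{V(a)^2}{V(b)^2} \ge (d-1)\mu_k.
\]
Thus $E \ge 1$ by \eqref{Eprime}, and Lemma \ref{sign}(i) applies.

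For (ii), choose $a<r_0<r_1<r_2<b$ such that $dV(r_1)^2<(d-1)V(r_2)^2$.
Use the upper bound in \eqref{bounds} with $r=r_2$, and note that $\mu_k \ge k^2$.
It follows that there are $c,\eta>0$ such that, whenever $m \le ck$,
\[
	d\lambda V^2 \le (d-1-\eta)\mu_k \qquad \text{on } [a,r_1].
\]
In particular $\lambda V^2<\mu_k$ on this interval, so $V^dW'$ is increasing there and $W(r) \ge (r-a)/V(b)^d$.
By \eqref{Eprime}, for $r \in [r_0,r_1]$,
\[
	E(r) \le 1-\frac{2\eta\mu_k}{V(b)^{2d}}\int_a^{r_0}V(t)^{2d-3}V'(t)(t-a)^2\,dt.
\]
This is negative for all large $k$.
Apply Lemma \ref{sign}(ii) with $I=(r_0,r_1)$.
\end{proof}

\section{Proof of the Sharp Bounds}

In the rest of the article, $V(r)=r$ and $d \ge 2$.
Fix $k \ge 1$, and let
\[
	\kappa=\frac{d-1}{2}, \qquad \nu=k+\kappa.
\]
The substitution $x=\sqrt\lambda\,r$ turns the flat equation into \eqref{bessel} and multiplies the energy by a positive constant.
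The solutions of \eqref{bessel} are the linear combinations of $x^{-\kappa}J_\nu$ and $x^{-\kappa}Y_\nu$.
In the variable $x$,
\begin{equation}
\label{Ex}
	E=x^{2d}\Big(|W'|^2+\Big(1-\frac{\mu_k}{x^2}\Big)W^2\Big), \qquad E'=2d\,x^{2d-3}(x^2-x_k^2)W^2.
\end{equation}
So every energy is strictly decreasing on $(0,x_k]$ and strictly increasing on $[x_k,\infty)$.

For $\alpha>0$, let $W_\alpha$ be a solution with $W_\alpha(\alpha)=0$ and $W_\alpha'(\alpha)>0$.
Let $W_0=x^{-\kappa}J_\nu$, and let $E_\alpha$ be the energy of $W_\alpha$.
For $x<\sqrt{\mu_k}$, the function $(x^dW')'$ has the sign of $W$.
Hence if $\alpha<x_k$, then $W_\alpha$ and $W_\alpha'$ are positive on $(\alpha,x_k]$.

\begin{Lemma}
\label{critical}
The function $U_k$ has exactly one zero in $(0,x_k)$, namely $\xi_{k,0}$.
If $\alpha \ge \xi_{k,0}$, then $E_\alpha \ge 0$ on $[\alpha,\infty)$.
If $0 \le \alpha<\xi_{k,0}$, then $E_\alpha(x_k)<0$.
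\end{Lemma}

\begin{proof}
For $0 \le \alpha<x_k$, let $P(\alpha)=W_\alpha'(x_k)/W_\alpha(x_k)>0$.
Since $\mu_k/x_k^2=d/(d-1)$, the number $E_\alpha(x_k)$ has the sign of $P(\alpha)-1/\sqrt{d-1}$.

The function $P$ is continuous, including at $\alpha=0$, because $J_\nu(\alpha)/Y_\nu(\alpha) \to 0$ as $\alpha \to 0$.
It tends to infinity as $\alpha \to x_k$.
It is strictly increasing, since for $\alpha<\beta<x_k$ the constant Wronskian is
\[
	x^d(W_\beta'W_\alpha-W_\beta W_\alpha')=\beta^dW_\beta'(\beta)W_\alpha(\beta)>0.
\]
Also $E_0$ tends to zero at the origin and is strictly decreasing on $(0,x_k]$, so $P(0)<1/\sqrt{d-1}$.
Hence $P(\alpha)=1/\sqrt{d-1}$ for exactly one $\alpha$ in $(0,x_k)$.
This equation says that $W_\alpha$ is a multiple of $U_k$, that is, $U_k(\alpha)=0$.

Since $E_\alpha$ attains its minimum at $x_k$, the lemma follows for $\alpha<x_k$.
If $\alpha \ge x_k$, then $E_\alpha(\alpha)>0$ and $E_\alpha$ is increasing on $[\alpha,\infty)$.
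\end{proof}

Let $a_*=b\,\xi_{k,0}/\xi_{k,m}$.
The function $U_k(\xi_{k,m}r/b)$ vanishes at $a_*$, at $b$, and at $m-1$ points in between.
Therefore
\begin{equation}
\label{astar}
	\lambda_{k,m}(\omega_{a_*})=\xi_{k,m}^2/b^2.
\end{equation}
The quantity $a\sqrt{\lambda_{k,m}(\omega_a)}$ is strictly increasing in $a$ and equals $\xi_{k,0}$ at $a=a_*$.
Thus
\begin{equation}
\label{unstable}
	(k,m) \text{ is unstable} \iff a<a_* \iff a\sqrt{\lambda_{k,m}(A)}<\xi_{k,0}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}]
If $k=0$ and $a>0$, then the energy is positive by \eqref{Eprime}, so Lemma \ref{sign}(i) gives $\lambda_{0,m}(\Sigma) \le \lambda_{0,m}(A)$.
If $k=0$ and $a=0$, the same lemma gives $\lambda_{0,m}(\Sigma) \le \lambda_{0,m}(\omega_\epsilon)$ for all small $\epsilon>0$, and we let $\epsilon \to 0$.
If $k \ge 1$ and $(k,m)$ is stable, then the energy is non-negative by \eqref{unstable} and Lemma \ref{critical}, and again $\lambda_{k,m}(\Sigma) \le \lambda_{k,m}(A)$.

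Now let $(k,m)$ be unstable.
The energy of the eigenfunction for $\omega_{a_*}$ is non-negative.
So Lemma \ref{sign}(i), applied with $a_*$ in place of $a$, and \eqref{astar} give
\[
	\lambda_{k,m}(\Sigma) \le \xi_{k,m}^2/b^2.
\]
The right side is larger than $\lambda_{k,m}(A)$, because $a<a_*$.

To show that this bound is sharp, fix $\lambda$ with $\lambda_{k,m}(A)<\lambda<\xi_{k,m}^2/b^2$, and let $r_*=x_k/\sqrt\lambda$.
We have $a\sqrt\lambda<\xi_{k,0}<x_k$, and $b\sqrt\lambda>\sqrt{\mu_k}>x_k$ by \eqref{bounds}.
Hence $a<r_*<b$.
Let $F_\ell$ be the profile which rises from $a$ to $r_*$ with slope one, stays constant for a time $\ell$, and then rises to $b$ with slope one.

Let $u$ be the solution of \eqref{ode} on $F_\ell$ which appears in \eqref{sturm}.
Both $u$ and $u'$ are positive at the start of the constant piece, and on that piece
\[
	u''=\Big(\frac{\mu_k}{r_*^2}-\lambda\Big)u=\frac{\lambda}{d-1}\,u.
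\]
So at the end of that piece, $\theta$ lies in $(0,\pi/2)$, and $u'/u \to \sqrt{\lambda/(d-1)}$ as $\ell \to \infty$.
This limit is the logarithmic derivative of $U_k(\sqrt\lambda\,r)$ at $r_*$.
Let $\Theta$ be the angle of $U_k(\sqrt\lambda\,r)$, with $\Theta(r_*) \in (0,\pi/2)$.
By continuous dependence on initial data, $\theta(L) \to \Theta(b)$ as $\ell \to \infty$.
Since $b\sqrt\lambda<\xi_{k,m}$, we have $\Theta(b)<m\pi$.
By \eqref{sturm}, $\lambda_{k,m}(F_\ell)>\lambda$ for large $\ell$.

Finally, choose $\zeta \in C_c^\infty(-1,1)$ with $\int|\zeta'|=\ell$, and let $\zeta_\epsilon(r)=\zeta((r-r_*)/\epsilon)$.
As $\epsilon \to 0$, the length of the meridian of $\Gamma_{\zeta_\epsilon}$ tends to $b-a+\ell$.
After a linear change of parameter, the ratio of its profile to $F_\ell$ tends uniformly to one.
By \eqref{minmax}, $\lambda_{k,m}(\Gamma_{\zeta_\epsilon}) \to \lambda_{k,m}(F_\ell)$.
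Thus some graph has $\lambda_{k,m}>\lambda$.
\end{proof}

\section{Proof of the Remaining Theorems}

\subsection{Local Maximality}

To prove Theorem \ref{each}(a), we need a single deformation which raises several unstable eigenvalues at once.

First we record a consequence of the two-dimensional case.
The function $v=x^\kappa W_\alpha$ solves Bessel's equation of order $\nu$.
Its energy $x^2|v'|^2+(x^2-\nu^2)v^2$ has derivative $2xv^2$ and a non-negative limit at $\alpha$, so it is positive on $(\alpha,\infty)$.
Hence if $\alpha<x_k$, the function $p=xv'/v$ satisfies
\begin{equation}
\label{riccati}
	xp'=\nu^2-x^2-p^2<0 \qquad \text{on } (\alpha,x_k].
\end{equation}

\begin{Lemma}
\label{nested}
Let $l>k \ge 1$ and $0 \le \alpha<x_k$.
Let $\widetilde W_\alpha$ and $\widetilde E_\alpha$ be defined like $W_\alpha$ and $E_\alpha$, with $l$ in place of $k$.
If $E_\alpha(x_k)<0$, then $\widetilde E_\alpha(x_k)<0$.
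\end{Lemma}

\begin{proof}
Drop the subscript $\alpha$.
Let $y$ and $\tilde y$ be the values of $xW'/W$ and $x\widetilde W'/\widetilde W$ at $x_k$, which are positive.
By \eqref{riccati}, both quotients are decreasing on $(\alpha,x_k]$.
So on this interval,
\[
	(W\widetilde W)(x) \le (W\widetilde W)(x_k)\,(x/x_k)^{y+\tilde y}.
\]
The derivative of $x^d(\widetilde W'W-\widetilde WW')$ is $(\mu_l-\mu_k)x^{d-2}W\widetilde W$.
Integrating from $\alpha$ to $x_k$ gives
\[
	\tilde y-y \le \frac{\mu_l-\mu_k}{y+\tilde y+d-1}.
\]
Therefore $\tilde y^2-\mu_l<y^2-\mu_k$.
The lemma follows, because by \eqref{Ex} the two energies at $x_k$ have the signs of $\tilde y^2-\mu_l+x_k^2$ and $y^2-\mu_k+x_k^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{each}(a)]
Let $\lambda=\lambda_j(A)$.
Let $s$ be the number of eigenvalues of $A$ which equal $\lambda$ and belong to unstable pairs, counted with multiplicity.
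Then $j$ is stable if and only if $j \le N(\lambda)-s$.

If $\max|\zeta'|$ is small, the eigenvalues below $\lambda$ stay below $\lambda$, by \eqref{close}.
The stable eigenvalues equal to $\lambda$ do not increase, by Theorem \ref{sharp}.
So $\lambda_j(\Gamma_\zeta) \le \lambda$ for $j \le N(\lambda)-s$.

Suppose $j>N(\lambda)-s$, and let $k$ be the smallest degree among the unstable pairs with eigenvalue $\lambda$.
By \eqref{unstable} and Lemmas \ref{critical} and \ref{nested}, the energies of all these pairs are negative at the radius $x_k/\sqrt\lambda$.
This radius lies in $(a,b)$, by \eqref{unstable} and \eqref{bounds}.
So the energies are negative on a common interval $I$.
Choose a non-zero $\zeta$ supported in $I$.
Lemmas \ref{sign}(ii) and \ref{cluster} give $\lambda_j(\Gamma_{\epsilon\zeta})>\lambda_j(A)$ for all small $\epsilon>0$.
\end{proof}

\subsection{The Size of the Excess}

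Let $j_{\nu,m}$ be the $m$-th positive zero of $J_\nu$.
We use the following facts about Bessel functions of order $\nu \ge 1/2$, all from Watson \cite{W}.
The Wronskian is $x(J_\nu Y_\nu'-J_\nu'Y_\nu)=2/\pi$, and $Y_\nu<0<J_\nu$ on $(0,\nu]$.
For $0<x<\nu$, by \cite[\S 8.5]{W},
\begin{equation}
\label{watson}
	J_\nu(x)^2 \le \frac{e^{-2\nu g(S/\nu)}}{2\pi S}, \qquad S=\sqrt{\nu^2-x^2}, \quad g(s)=\artanh s-s.
\end{equation}
Write $J_\nu=M\sin\vartheta$ and $Y_\nu=-M\cos\vartheta$, with $M>0$ and $\vartheta(0+)=0$.
Then $\vartheta'=2/(\pi xM^2)$, and by \cite[\S 13.74]{W},
\begin{equation}
\label{phase}
	\sqrt{1-\nu^2/x^2} \le \vartheta'(x) \le 1 \qquad \text{for } x>\nu.
\end{equation}

\begin{proof}[Proof of Theorem \ref{each}(b)]
Let $(k,m)$ be unstable and let $\lambda=\lambda_{k,m}(A)$.
The function $x^\kappa U_k$ is a multiple of $J_\nu+\tau Y_\nu$, where $\tau=-J_\nu(\xi_{k,0})/Y_\nu(\xi_{k,0})$.
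Since $\xi_{k,0}<x_k<\nu$, we have $\tau>0$.
We first estimate $\tau$.

Evaluate all Bessel functions at $x_k$, and set
\[
	p=\frac{x_kJ_\nu'}{J_\nu}, \qquad \beta=\kappa+\sqrt{\frac{\mu_k}{d}}, \qquad S=\sqrt{\nu^2-x_k^2}=\sqrt{\kappa^2+\frac{\mu_k}{d}}.
\]
The initial conditions for $U_k$ say that $x_k(J_\nu'+\tau Y_\nu')=\beta(J_\nu+\tau Y_\nu)$.
Using the Wronskian, this becomes
\[
	\tau\Big(\frac{2}{\pi J_\nu}+(\beta-p)|Y_\nu|\Big)=(\beta-p)J_\nu.
\]
We have $p<\beta$ because $E_0(x_k)<0$, and $p>S$ by \eqref{riccati}.
Also $\beta \le \sqrt2\,S$.
Together with \eqref{watson}, this yields
\[
	\tau \le \frac{\pi}{2}(\beta-p)J_\nu^2 \le \frac{\sqrt2-1}{4}\,e^{-2\nu g(S/\nu)}.
\]
Now $S/\nu \ge 1/\sqrt d$, and $g$ is increasing.
By \eqref{unstable},
\[
	\nu>\sqrt{\mu_k}=x_k\sqrt{\frac{d}{d-1}}>a\sqrt\lambda\,\sqrt{\frac{d}{d-1}}.
\]
Therefore $\tau \le 0.1036\,e^{-y}$, where $y=c_na\sqrt\lambda$.

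The function $J_\nu+\tau Y_\nu$ is a multiple of $M\sin(\vartheta-\arctan\tau)$.
Hence $\vartheta(\xi_{k,m})=m\pi+\arctan\tau$, while $\vartheta(j_{\nu,m})=m\pi$.
By \eqref{phase},
\[
	\frac{\xi_{k,m}}{j_{\nu,m}} \le 1+\frac{\tau}{\sqrt{j_{\nu,m}^2-\nu^2}}.
\]
The quantity $j_{\nu,1}^2-\nu^2$ is the infimum of
\[
	\frac{\int_0^1\big(|w'|^2+\nu^2(r^{-2}-1)w^2\big)r\,dr}{\int_0^1w^2r\,dr}
\]
over non-zero $w \in C_c^\infty(0,1)$, so it increases with $\nu$.
Here $\nu \ge 3/2$, and $j_{3/2,1}>4.49$ is the first positive root of $\tan x=x$.
So $\sqrt{j_{\nu,m}^2-\nu^2}>4.23$.
By domain monotonicity, $j_{\nu,m}^2/b^2 \le \lambda$.
Thus
\[
	\frac{\xi_{k,m}^2}{b^2} \le \lambda\big(1+0.0245\,e^{-y}\big)^2 \le \lambda\big(1+\tfrac1{20}e^{-y}\big).
\]

Let $\Phi(\lambda)$ denote the right side.
By Theorem \ref{sharp}, $\lambda_{k,m}(\Sigma) \le \Phi(\lambda_{k,m}(A))$ for all pairs, stable or not.
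Since $\Phi'=1+\frac1{20}(1-y/2)e^{-y}>0$, it follows that $\lambda_j(\Sigma) \le \Phi(\lambda_j(A))$.
\end{proof}

\subsection{Low Eigenvalues and the Ball}

\begin{proof}[Proof of Theorem \ref{ball}(a)]
The derivative of the second radial eigenfunction of $A$ solves the flat equation for $k=1$.
By Rolle's theorem, it has two zeros in $[a,b)$, one of which is the origin if $a=0$.
By domain monotonicity, $\lambda_{1,1}(A)<\lambda_{0,2}(A)$.
On any $\Sigma$, the numbers $\lambda_{k,m}$ are strictly increasing in $k$ and in $m$.
So the entries $2,\ldots,n+1$ in the spectrum of $A$ all belong to the pair $(1,1)$.
If this pair is unstable, Theorem \ref{each}(a) shows that $A$ maximizes none of them.
If it is stable, then for $2 \le j \le n+1$, Theorem \ref{sharp} gives
\[
	\lambda_j(\Sigma) \le \lambda_{1,1}(\Sigma) \le \lambda_{1,1}(A)=\lambda_j(A). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ball}(b)]
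For the ball, every pair with $k \ge 1$ is unstable.
By Theorem \ref{each}(a), it remains to treat the indices $j$ with $\lambda_j(A)=\lambda_{0,m}(A)$ for some large $m$.
After scaling, we may assume that $\lambda_j(A)=1$ and that $A$ has radius $X=j_{\kappa,m}$.

Fix a non-zero $\zeta \in C_c^\infty(1/2,1)$, independent of $m$.
For $x \ge 1$, let $\Theta_k(x)$ and $\theta_k(x)$ be the angles at radius $x$ of the regular solutions with $\lambda=1$, on $\R^n$ and on the graph of $\zeta$ respectively.
For $k \ge 1$ we have $x_k \ge \sqrt{d-1} \ge 1$, so $E_0<0$ on $(0,1]$.
Lemma \ref{identity} gives
\[
	\theta_k<\Theta_k \qquad \text{for } k \ge 1
\]
at $x=1$.
Replacing $\zeta$ by a small multiple, we may also assume that at $x=1$,
\[
	|\theta_k-\Theta_k|<\pi \qquad \text{for } k=0,2.
\]
These inequalities persist for all $x \ge 1$, because there $\theta_k$ and $\Theta_k$ solve the same equation, which is $\pi$-periodic in the angle.

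For each $k$, let $N_k$ be the number of indices $i$ with $\lambda_{k,i}(A)<1$, and let $N_k'$ be the number with $\lambda_{k,i}(\Gamma_\zeta) \le 1$.
By \eqref{sturm}, $N_0' \le N_0+1$, and $N_k' \le N_k$ for $k \ge 1$.
We claim that $N_2'<N_2$ when $m$ is large.

Let $\nu=\kappa+2$.
McMahon's expansion \cite[\S 15.53]{W} gives
\[
	X-j_{\nu,m-1}=\frac{\nu^2-\kappa^2}{2\pi m}+O(m^{-2}).
\]
For large $m$ this is positive, so $N_2 \ge m-1$.
Since $0<\Theta_2-\theta_2<\pi$, the solution of degree two on the graph is, for $x \ge 1$, a multiple of $x^{-\kappa}M\sin(\vartheta-\delta)$ with $0<\delta<\pi$.
Here $\delta$ does not depend on $m$.
By \eqref{phase}, this solution has no zero in $[j_{\nu,m-1},X]$ once $X-j_{\nu,m-1}<\delta$.
At the left endpoint, $\theta_2<\Theta_2=(m-1)\pi$.
Therefore $\theta_2(X)<(m-1)\pi$, so $N_2' \le m-2$.
This proves the claim.

Summing over $k$ with multiplicities, the number of eigenvalues of $\Gamma_\zeta$ which are at most $1$ does not exceed the number of eigenvalues of $A$ which are less than $1$.
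The latter number is less than $j$.
Hence $\lambda_j(\Gamma_\zeta)>1=\lambda_j(A)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} M. Abreu and P. Freitas, \emph{On the invariant spectrum of $S^1$-invariant metrics on $S^2$}, Proc. London Math. Soc. (3) 84 (2002), 213--230.

\bibitem{A1} S. Ariturk, \emph{An annulus and a half-helicoid maximize Laplace eigenvalues}, J. Spectr. Theory 8 (2018), 315--346. Lemma numbers refer to arXiv:1510.02030.

\bibitem{A2} S. Ariturk, \emph{A disc maximizes Laplace eigenvalues among isoperimetric surfaces of revolution}, arXiv:1410.1847.

\bibitem{A3} S. Ariturk, \emph{Eigenvalue maximization for surfaces of revolution with prescribed boundary}, arXiv:1410.2221.

\bibitem{A4} S. Ariturk, \emph{Maximal spectral surfaces of revolution converge to a catenoid}, arXiv:1603.08496.

\bibitem{A5} S. Ariturk, \emph{Pucci eigenvalues on geodesic balls}, arXiv:1602.00627.

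\bibitem{BCGGL} J. Brisson, B. Colbois, A. Girouard, K. Gittins, and J. Lagac\'e-Taylor, \emph{Sharp upper bounds for Steklov eigenvalues on warped products}, arXiv:2610.13738.

\bibitem{CDE} B. Colbois, E. B. Dryden, and A. El Soufi, \emph{Extremal $G$-invariant eigenvalues of the Laplacian of $G$-invariant metrics}, Math. Z. 258 (2008), 29--41.

\bibitem{CGG} B. Colbois, A. Girouard, and K. Gittins, \emph{Steklov eigenvalues of submanifolds with prescribed boundary in Euclidean space}, arXiv:1711.06458.

\bibitem{S} D. Selutckii, \emph{Upper bounds for Steklov eigenvalues of a hypersurface of revolution}, arXiv:2407.13422.

\bibitem{T} L. Tschanz, \emph{Sharp upper bounds for Steklov eigenvalues of a hypersurface of revolution with two boundary components in Euclidean space}, arXiv:2302.11964.

\bibitem{W} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

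\bibitem{Z} A. Zettl, \emph{Sturm--Liouville Theory}, Mathematical Surveys and Monographs 121, American Mathematical Society, 2005.

\end{thebibliography}

\end{document}
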